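\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}_\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of cotype 2 for Haar quotients of $L_1$]
{A short proof that quotients of $L_1$ by subsequences of the Haar system have cotype 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dilworth, Kutzarova, Ostrovskii and Speckhofer proved that $L_1/Y$ has cotype~$2$ whenever $Y$ is a closed subspace spanned by Haar functions. We give a short, self-contained proof by duality. It rests on one elementary lemma about truncating Rademacher sums and uses no martingale inequalities.
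\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.}
The argument and the text of this note were produced by Claude, an AI model made by Anthropic. They have not been refereed.

\section{Introduction}

Quotients of $L_1$ by spans of Haar functions occur in metric geometry, where they describe the transportation cost spaces on diamond graphs~\cite{DKO}. These spaces do not embed into $L_1$ with uniformly bounded distortion~\cite{BGS,GO}. For Hamming cubes, the analogous fact is explained by a failure of cotype, as Bourgain showed~\cite{Bou86}. Dilworth, Kutzarova, Ostrovskii and Speckhofer~\cite{DKOS} recently ruled out such an explanation for diamonds by proving that every quotient of $L_1$ by a span of Haar functions has cotype~$2$. Earlier results of this kind concern quotients by reflexive subspaces (Kislyakov~\cite{Kis76} and Pisier~\cite{Pis78}) and by $H^1$ (Bourgain~\cite{Bou84}; see also Bourgain and Davis~\cite{BD}).

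The proof in~\cite{DKOS}, the only previous one known to us, has two main parts. First, a weighted orthogonal projection is computed recursively and identified, after a change of measure, with a martingale transform. Second, this transform is estimated by the Bourgain--Davis mixed-norm inequality, which is derived by a stopping time argument from Burkholder's weak type inequality and Doob's maximal inequality. We replace both parts by Lemma~\ref{lem:split}, whose proof consists of discarding a small set, solving one linear equation, and expanding a square.

The outer frame of our argument is classical. To prove Khintchine's inequality in $L_1$ by duality, one truncates a Rademacher sum and controls the error by the fourth moment; see Haagerup and Musat~\cite{HM}. Gao, Huang, Xu and Zhu~\cite[Section~2.2]{GHXZ} use this device for Hardy quotients, and they absorb the error into the least norm of a square function of representatives, as we do. The idea of truncating without leaving the annihilator comes from the work of Bourgain~\cite{Bou84} and Kislyakov~\cite{Kis91} on the disc algebra, and propagating one inequality along a martingale is in the spirit of Burkholder's method~\cite{Bur}. Our contribution is condition~\eqref{eq:admissible}, together with the truncation rule~\eqref{eq:rule} that preserves it.
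\bigskip

Write $\mathcal{D}$ for the family of dyadic subintervals of $[0,1)$ and $h_I$ for the Haar function supported on $I\in\mathcal{D}$. Here is the result to be proved.

\begin{theorem}[\cite{DKOS}]\label{thm:cotype}
For every $\mathcal{A}\subset\mathcal{D}$, the quotient of $L_1$ by $Y=\overline{\operatorname{span}}\{h_I:I\in\mathcal{A}\}$ has cotype~$2$.
\end{theorem}

We keep the notation of~\cite{DKOS}. Thus $h_I=\one_{I^+}-\one_{I^-}$, where $I^+$ and $I^-$ are the left and right halves of~$I$, and $\mathcal{D}_N=\{I\in\mathcal{D}:|I|\geq2^{-N}\}$. The space $L_1^N$ consists of the functions that are constant on each dyadic interval of length $2^{-N-1}$, and $L_1^N(E)$ is the space of such functions with values in a vector space~$E$. Integrals are taken over $[0,1)$, and $\E$ is the expectation for the uniform probability $\mathbb{P}$ on $\Omega=\{-1,1\}^n$. Scalars are real. This is no restriction, since the complex quotient is real-isomorphic to the sum of two copies of the real one.

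As in~\cite{DKOS}, we first prove a uniform estimate in finite dimensions. The constant has not been optimized.

\begin{theorem}\label{thm:finite}
Let $N\geq0$, $\mathcal{A}\subset\mathcal{D}_N$ and $Y=\operatorname{span}\{h_I:I\in\mathcal{A}\}$. Then any finite sequence $x_1,\dots,x_n$ in $L_1^N$ satisfies
\begin{equation}\label{eq:main}
 \biggl(\sum_{j=1}^n\|x_j+Y\|_{L_1/Y}^2\biggr)^{1/2}
 \leq 9000\,\E\biggl\|\sum_{j=1}^n\ep_jx_j+Y\biggr\|_{L_1/Y}.
\end{equation}
\end{theorem}

\section{A bounded approximation}\label{sec:approximation}

A bounded function annihilates $Y$ exactly when its Haar coefficients vanish on~$\mathcal{A}$. We therefore want to approximate a function whose values are Rademacher sums by a uniformly bounded one, without creating new nonzero Haar coefficients. Proposition~\ref{prop:approximation} does this, and \eqref{eq:main} will follow from it by duality in Section~\ref{sec:main}.

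The symbols $\|\cdot\|_2$, $\|\cdot\|_\infty$ and $\langle f,g\rangle=\E fg$ always refer to functions on~$\Omega$. Let $R\subset L_2(\Omega)$ be the span of the orthonormal coordinate functions $\ep_1,\dots,\ep_n$, and let $B_R$ be its closed unit ball.

\begin{proposition}\label{prop:approximation}
If $F\in L_1^N(R)$ takes its values in $B_R$, then there is $G\in L_1^N(L_2(\Omega))$ such that
\begin{equation*}
 \|G(t)\|_\infty\leq3000
 \qquad\text{and}\qquad
 \|G(t)-F(t)\|_2\leq\tfrac23
 \qquad\text{for all }t\in[0,1),
\end{equation*}
and $\int Gh_I=0$ for every $I\in\mathcal{D}_N$ with $\int Fh_I=0$.
\end{proposition}

\begin{proof}
Call a function $g$ on $\Omega$ \emph{admissible} for $f\in B_R$ if there is a number $m>0$ such that
\begin{equation}\label{eq:admissible}
 \|g\|_\infty\leq2500\,m
 \qquad\text{and}\qquad
 m+\frac{\|g-f\|_2^2}{m}\leq1+\frac{\|f\|_2^2}{8}.
\end{equation}
The left side of the second inequality is at least $m$ and at least $2\|g-f\|_2$, while its right side is at most~$9/8$. So admissibility implies
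\begin{equation}\label{eq:bounds}
 \|g\|_\infty\leq3000
 \qquad\text{and}\qquad
 \|g-f\|_2\leq\tfrac23.
\end{equation}
Lemma~\ref{lem:split}, proved in Section~\ref{sec:split}, says that if $f\pm d\in B_R$, then every function admissible for $f$ is the average of one admissible for $f+d$ and one admissible for $f-d$.

Let $f_I\in B_R$ be the mean value of $F$ on~$I$, so that
\begin{equation*}
 f_{I^\pm}=f_I\pm d_I,\qquad\text{where}\quad d_I=\frac1{|I|}\int Fh_I.
\end{equation*}
We choose functions $g_I$ admissible for $f_I$, for $I\in\mathcal{D}_{N+1}$, starting with the largest interval. Since $0$ is admissible for $0$ (take $m=1$), the lemma with $f=0$ and $d=f_{[0,1)}$ provides $g_{[0,1)}$. Once $g_I$ has been chosen for some $I\in\mathcal{D}_N$, the lemma provides $g_{I^+}$ and $g_{I^-}$ with average~$g_I$. If $d_I=0$, we simply take $g_{I^+}=g_{I^-}=g_I$.

Let $G$ be equal to $g_I$ on each dyadic interval $I$ of length $2^{-N-1}$. The two norm estimates follow from~\eqref{eq:bounds}. By construction, $g_I$ is the mean value of $G$ on $I$ for every $I\in\mathcal{D}_{N+1}$. Hence, for $I\in\mathcal{D}_N$, the integral $\int Gh_I=\frac{|I|}2(g_{I^+}-g_{I^-})$ vanishes whenever $d_I=0$.
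\end{proof}

\section{Proof of the main result}\label{sec:main}

We apply Proposition~\ref{prop:approximation} to a norming functional.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Give the finite-dimensional space $L_1^N(R)$ the norm $\int\|z(t)\|_2\,dt$. Under the pairing $\int\langle F,z\rangle$, the dual norm is $\max_t\|F(t)\|_2$. Put $x=\sum_j\ep_jx_j\in L_1^N(R)$, and let $M$ be the distance from $x$ to the subspace $Z=\{\sum_j\ep_jy_j:y_1,\dots,y_n\in Y\}$. Since \eqref{eq:main} depends only on the classes $x_j+Y$, we may assume that $M=\int\|x\|_2$. The triangle inequality in $\ell_2^n$ then gives
\begin{equation}\label{eq:lower}
 \biggl(\sum_{j=1}^n\|x_j+Y\|_{L_1/Y}^2\biggr)^{1/2}
 \leq\biggl(\sum_{j=1}^n\Bigl(\int|x_j|\Bigr)^2\biggr)^{1/2}
 \leq\int\biggl(\sum_{j=1}^nx_j^2\biggr)^{1/2}=M.
\end{equation}

By the Hahn--Banach theorem, there is $F\in L_1^N(R)$ with values in $B_R$ that annihilates $Z$ and satisfies $\int\langle F,x\rangle=M$. Testing against $\ep_jh_I$ for $j=1,\dots,n$ shows that $\int Fh_I=0$ for $I\in\mathcal{A}$. Let $G$ be given by Proposition~\ref{prop:approximation}. For each fixed $\ep\in\Omega$, the scalar function $t\mapsto G(t)(\ep)$ annihilates $Y$ and is bounded by $3000$, so it defines a functional of norm at most $3000$ on $L_1/Y$. Therefore
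\begin{equation*}
 M=\int\langle G,x\rangle+\int\langle F-G,x\rangle
 \leq3000\,\E\biggl\|\sum_{j=1}^n\ep_jx_j+Y\biggr\|_{L_1/Y}+\frac23M.
\end{equation*}
Moving the last term to the left and using~\eqref{eq:lower}, we obtain~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cotype}]
The conditional expectation onto $L_1^N$ is a contraction on $L_1$ that maps $Y$ onto its subspace $Y_N=\operatorname{span}\{h_I:I\in\mathcal{A}\cap\mathcal{D}_N\}$. Hence each element of $L_1^N$ has the same distance to $Y$ as to~$Y_N$. Thus \eqref{eq:main} holds for $Y$ whenever $x_1,\dots,x_n\in\bigcup_NL_1^N$, and by density for all $x_1,\dots,x_n\in L_1$.
\end{proof}

\section{The splitting lemma}\label{sec:split}

It remains to prove the lemma used in Section~\ref{sec:approximation}. The only fact about Rademacher sums that we need is that every $r=\sum_ja_j\ep_j\in R$ satisfies
\begin{equation}\label{eq:fourth}
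 \E r^4=3\Bigl(\sum_ja_j^2\Bigr)^2-2\sum_ja_j^4\leq3\|r\|_2^4.
\end{equation}

\begin{lemma}\label{lem:split}
Suppose that $f+d$ and $f-d$ belong to $B_R$, and that $g$ is admissible for $f$ in the sense of~\eqref{eq:admissible}. Then $g=\frac12(g_++g_-)$, where $g_\pm$ is admissible for $f\pm d$.
\end{lemma}

The natural attempt is $g\pm d$, with $d$ replaced by zero on a small set where the values would be too large. This leaves an error of first order in $d$ in the second inequality of~\eqref{eq:admissible}. We cancel that error by multiplying both $m$ and $g-f$ by $1\pm s$, for a suitable number~$s$.

\begin{proof}
Note that $f,d\in B_R$. Put $e=g-f$ and $\rho=1+\|f\|_2^2/8$, and take the largest $m$ satisfying~\eqref{eq:admissible}. Increasing $m$ cannot spoil the first inequality, so $m$ is the larger root of $m^2-\rho m+\|e\|_2^2=0$. The roots have sum $\rho\geq1$ and product $\|e\|_2^2$. Hence
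\begin{equation}\label{eq:m}
 m+\frac{\|e\|_2^2}{m}=\rho,\qquad m\geq\frac12,\qquad m\geq\|e\|_2.
\end{equation}

\medskip\noindent\textit{Step 1: discard a small set.}
Let
\begin{equation*}
 S=\bigl\{|g|+|f|+2|d|>1250\bigr\}\subset\Omega.
\end{equation*}
By~\eqref{eq:bounds} we have $\|g\|_2\leq2$, so $|g|+|f|+2|d|$ has $L_2$ norm at most~$5$. Chebyshev's inequality gives $\mathbb{P}(S)\leq250^{-2}$. By H\"older's inequality and~\eqref{eq:fourth},
\begin{equation}\label{eq:small}
 \|r\one_S\|_2\leq\bigl(3\,\mathbb{P}(S)\bigr)^{1/4}\|r\|_2\leq\tfrac1{12}\|r\|_2
 \qquad\text{for all }r\in R,
\end{equation}
because $3\cdot12^4=62208<250^2$.

\medskip\noindent\textit{Step 2: choose the scaling factor.}
We look for a real number $s$ such that
\begin{equation}\label{eq:balance}
 s\rho-\frac2m\langle e,u\rangle=\frac14\langle f,d\rangle,
 \qquad\text{where}\quad u=(d-sf)\one_S.
\end{equation}
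This is the linear equation
\begin{equation*}
 s\Bigl(\rho+\frac2m\langle e,f\one_S\rangle\Bigr)
 =\frac14\langle f,d\rangle+\frac2m\langle e,d\one_S\rangle.
\end{equation*}
By \eqref{eq:m} and~\eqref{eq:small}, the coefficient of $s$ is at least $1-\frac16=\frac56$, and the right side has absolute value at most $(\frac14+\frac16)\|d\|_2=\frac5{12}\|d\|_2$. So a solution exists, and
\begin{equation}\label{eq:s}
 |s|\leq\tfrac12\|d\|_2\leq\tfrac12,
 \qquad
 \|u\|_2\leq\tfrac1{12}\|d-sf\|_2\leq\tfrac18\|d\|_2.
\end{equation}

\medskip\noindent\textit{Step 3: check admissibility.}
Define
\begin{equation}\label{eq:rule}
 g_\pm=(1\pm s)g\pm(d-sf)\one_{\Omega\setminus S},
 \qquad m_\pm=(1\pm s)m.
\end{equation}
Then $g=\frac12(g_++g_-)$ and $m_\pm\geq\frac14$. Since $|s|\leq\frac12$,
\begin{equation*}
 \frac{|g_\pm|}{1\pm s}\leq|g|+\bigl(|f|+2|d|\bigr)\one_{\Omega\setminus S}.
\end{equation*}
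On $S$ the right side equals $|g|\leq2500\,m$, and off $S$ it is at most $1250\leq2500\,m$. Thus $\|g_\pm\|_\infty\leq2500\,m_\pm$, which is the first inequality in~\eqref{eq:admissible}.

For the second, observe that $g_\pm-(f\pm d)=(1\pm s)e\mp u$. Expanding the square and using \eqref{eq:m}, \eqref{eq:balance} and \eqref{eq:s} in turn, we get
\begin{align*}
 m_\pm+\frac{\|g_\pm-(f\pm d)\|_2^2}{m_\pm}
 &=(1\pm s)\rho\mp\frac2m\langle e,u\rangle+\frac{\|u\|_2^2}{m_\pm}\\
 &=\rho\pm\frac14\langle f,d\rangle+\frac{\|u\|_2^2}{m_\pm}\\
 &\leq\rho\pm\frac14\langle f,d\rangle+\frac{\|d\|_2^2}{16}
 \leq1+\frac{\|f\pm d\|_2^2}{8}.\qedhere
\end{align*}
\end{proof}

\end{document}
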